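\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{{\rm e}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Ginzburg-Landau vortices in small pinning domains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ginzburg-Landau energy with potential $(a^2-|u|^2)^2$, where $a=b<1$ on finitely many inclusions of size $\delta\to0$ and $a=1$ elsewhere. Dos Santos and Misiats showed that minimizers with boundary degree $d>0$ have exactly $d$ zeros, all of degree one and all inside the inclusions, and that two renormalized energies select the inclusions and the positions within them. We give a short proof of their results. One inequality, obtained by integrating over the level curves of a distance function, gives the degrees of the vortices, their distribution, their separation and their confinement. The only asymptotic result we import is the classical energy expansion in a homogeneous disc. The proof needs only $|\ln\delta|\ll|\ln\ve|$, instead of $|\ln\delta|^3\ll|\ln\ve|$.
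\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns the minimizers, for small $\ve>0$, of the pinned Ginzburg-Landau energy
\begin{equation}\label{GL}
E_\ve(u)=\frac12\int_\Omega\Big\{|\n u|^2+\frac1{2\ve^2}(a_\delta^2-|u|^2)^2\Big\},\qquad u:\Omega\to\C,
\end{equation}
in a smooth, bounded and simply connected planar domain $\Omega$. The coefficient $a_\delta$ is built from a number $b\in(0,1)$, distinct points $a_1,\dots,a_M\in\Omega$, and an open set $\omega$ with $0\in\omega$ and $\overline\omega\subset B(0,1)$.

\medskip\noindent
{\bf Definition.} The \emph{inclusions} are the sets $\omega_\delta^i=a_i+\delta\omega$, and their union $\omega_\delta$ is the \emph{pinning domain}. We put $a_\delta=b$ on $\omega_\delta$ and $a_\delta=1$ elsewhere. Likewise, $\hat a=b$ on $\omega$ and $\hat a=1$ on $\R^2\setminus\omega$.
\medskip

The inclusions represent impurities in a superconductor. A vortex costs less energy inside an impurity, and is therefore expected to be trapped there. We let $\delta=\delta(\ve)$ and assume that
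\begin{equation}\tag{H}\label{H}
\delta\to0,\qquad \frac{|\ln\delta|}{|\ln\ve|}\to0 .
\end{equation}
The only regularity required of $\omega$ is that
\begin{equation}\tag{R}\label{R}
\text{every point at which $\overline\omega$ has Lebesgue density $1$ belongs to $\omega$.}
\end{equation}
Smooth and Lipschitz open sets satisfy \eqref{R}, and the condition cannot be dropped (Remark \ref{rem:R}). By the Lebesgue density theorem, it implies $|\p\omega|=0$.

\medskip\noindent
{\bf Notation.}
\begin{itemize}
\item The parameter $\ve$ runs through a sequence tending to $0$. Subsequences are not relabeled, and all estimates are meant for small $\ve$.
\item We write $L=|\ln\ve|$ and $\xi=\ve/\delta$. By \eqref{H}, $\ve^\beta\ll\delta$ for every $\beta>0$, and $\xi^2L\to0$.
\item Constants $c,C>0$ do not depend on $\ve$. The polar angle about the point under consideration is $\theta$, and $z_1\times z_2={\rm Im}(\overline{z_1}z_2)$.
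\end{itemize}
We fix $g\in C^\infty(\p\Omega,\Sph)$ of degree $d>0$ and minimize over
\[
H^1_g=\{u\in H^1(\Omega,\C)\,|\,u=g\text{ on }\p\Omega\}.
\]

The homogeneous problem ($a_\delta\equiv1$) was solved by Bethuel, Brezis and H\'elein \cite{BBH}: there are $d$ vortices, and their limiting positions minimize a renormalized energy $W_g$. Variable coefficients were proposed as a model of pinning by Rubinstein \cite{Rub}, and smooth ones were analyzed by Andr\'e and Shafrir \cite{AS}. Lassoued and Mironescu \cite{LM} treated a discontinuous coefficient with one fixed inclusion. The results on shrinking inclusions which we prove here are due to Dos Santos and Misiats \cite{DM}, who assume $|\ln\delta|^3/|\ln\ve|\to0$. Dos Santos went on to treat an unbounded number of inclusions \cite{DS1} and to compute the local renormalized energy \cite{DS2}.

Following \cite{LM}, we factor out the vortex-free state. Let $U=U_\ve$ be the minimizer of $E_\ve$ with boundary value $1$. It is shown in \cite{LM} that $b\le U\le1$ and that, for $v\in H^1_g$,
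\begin{equation}\label{split}
E_\ve(Uv)=E_\ve(U)+F_\ve(v),\qquad
F_\ve(v):=\frac12\int_\Omega\Big\{U^2|\n v|^2+\frac{U^4}{2\ve^2}(1-|v|^2)^2\Big\}.
\end{equation}
Thus the minimizers of $E_\ve$ in $H^1_g$ are the maps $Uv_\ve$, where $v_\ve$ minimizes $F_\ve$ in $H^1_g$. From now on $v_\ve$ is such a minimizer, and \eqref{H} and \eqref{R} are in force. As in \cite{DM}, we state the results separately in

\smallskip
{\bf Case I:} $M\ge d$, \qquad and \qquad {\bf Case II:} $M<d$,
\smallskip

\noindent although one proof covers both. The energy $W_g$ and the local energy $W^\loc$ are defined in Section \ref{S:ren}.

\begin{thm}\label{T1}
Let $M\ge d$. Along a subsequence, there are a set $I\subset\{1,\dots,M\}$ with $d$ elements and a map $v^*\in H^1_\loc(\overline\Omega\setminus\{a_i\}_{i\in I},\Sph)$ with the following properties.
\begin{enumerate}
\item $-\Delta v^*=v^*|\n v^*|^2$ in $\Omega\setminus\{a_i\}_{i\in I}$, and $v^*=g$ on $\p\Omega$.
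\item $v_\ve\to v^*$ strongly in $H^1_\loc(\overline\Omega\setminus\{a_i\}_{i\in I})$ and in $C^\infty_\loc(\Omega\setminus\{a_1,\dots,a_M\})$.
\item $v_\ve$ has exactly $d$ zeros, one in each $\omega^i_\delta$ with $i\in I$, and each has degree $1$.
\item The set $I$ minimizes $W_g((a_i,1)_{i\in I})$ among the subsets with $d$ elements, and
\[
F_\ve(v_\ve)=\pi db^2|\ln\ve|+\pi d(1-b^2)|\ln\delta|+W_g((a_i,1)_{i\in I})+\tilde W+o(1),
\]
with $\tilde W$ depending only on $d$, $b$ and $\omega$.
\end{enumerate}
\end{thm}

Let $\D$ be the set of vectors $\bm d=(d_1,\dots,d_M)$ with sum $d$ whose entries all equal $\lfloor d/M\rfloor$ or $\lfloor d/M\rfloor+1$. Its elements are permutations of each other. If $M$ divides $d$, its only element has all entries equal to $d/M$.

\begin{thm}\label{T2}
Let $M<d$. Along a subsequence, there are $\bm d\in\D$ and a map $v^*\in H^1_\loc(\overline\Omega\setminus\{a_1,\dots,a_M\},\Sph)$ with the following properties.
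\begin{enumerate}
\item Assertions 1 and 2 of Theorem \ref{T1} hold with $I=\{1,\dots,M\}$.
\item $v_\ve$ has exactly $d$ zeros, each of degree $1$, and $d_i$ of them lie in $\omega^i_\delta$.
\item $\bm d$ minimizes $W_g(\bm d)=W_g((a_1,d_1),\dots,(a_M,d_M))$ over $\D$.
\item With $\tilde W$ depending only on $d$, $M$, $b$ and $\omega$,
\begin{equation}\label{expansion}
F_\ve(v_\ve)=\pi db^2|\ln\ve|+\pi\Big(\sum_id_i^2-db^2\Big)|\ln\delta|+W_g(\bm d)+\tilde W+o(1).
\end{equation}
\end{enumerate}
\end{thm}

The terms of the two expansions do not depend on the subsequence, so the expansions hold without extraction. The last result says that the position of the zeros inside an inclusion is governed by a problem in which $g$ does not appear.

\begin{thm}\label{T3}
In either case, suppose that $\omega^i_\delta$ contains $n\ge1$ zeros $z_1,\dots,z_n$. Along a subsequence, the points $(z_k-a_i)/\delta$ converge to $n$ distinct points of $\omega$ which minimize $W^\loc$. The function $W^\loc$ depends only on $n$, $b$ and $\omega$.
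\end{thm}

The difficulty is that three scales, $\ve\ll\delta\ll1$, contribute to the energy, while the Pohozaev estimate of the homogeneous theory is not available. The proof in \cite{DM} first solves a model problem with one inclusion and variable boundary data, and then transfers the result to $\Omega$. It uses the vortex ball construction, a potential bound of del Pino and Felmer, several steps of the analysis in \cite{LM}, $W^{1,p}$ estimates, the identification of the limit with a canonical harmonic map, and Fourier expansions in long annuli. None of these is needed here, for two reasons.
\begin{itemize}
\item Lower bounds come from one inequality on the level curves of a distance function (Lemma \ref{L:level}). When it is applied to all the vortices at once, it leaves a nonnegative, scale-invariant remainder, which diverges if two vortices collide or if one of them fails to stay inside an inclusion.
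\item Both renormalized energies are treated as infima over $\Sph$-valued maps and are never computed. The upper bound is then a gluing, and the lower bound is weak lower semicontinuity. The minimality statements and the strong convergence follow together from the case of equality.
\end{itemize}
The second point follows the $\Gamma$-convergence treatment of the homogeneous problem \cite{AP,GMM} and the notion of renormalized energy of a map in \cite{MRV}. The origin of each auxiliary lemma is given where it is stated. Besides \eqref{split} and standard elliptic theory, we use without proof only the expansion \eqref{BBH} below, which involves no pinning.

Two details of the statements in \cite{DM} need correction.

\begin{remark}\label{rem:R}
No regularity of $\omega$ is stated in \cite{DM}; the account of that work in \cite{DS2} takes $\omega$ smooth and simply connected. Some assumption is necessary. Let $M=1$, $d=2$ and let $\omega$ be a disc. By Theorem \ref{T3}, along a sequence there are zeros $a_1+\delta y_\ve$ with $y_\ve\ne0$ and $y_\ve\to\alpha\ne0$. Remove $\alpha$ and all the $y_\ve$ from $\omega$. The new set is open, contains $0$ and defines the same functional, but now a zero lies outside the pinning domain.
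\end{remark}

\begin{remark}
Theorem 1 of \cite{DM} also asserts that $\tilde W>0$. This can fail, see Remark \ref{rem:sign}.
\end{remark}

\section{Main tools}

This section collects:
\begin{itemize}
\item an estimate for $U$ and an $\eta$-ellipticity lemma,
\item two lower bounds for the energy,
\item two classical facts about the homogeneous equation.
\end{itemize}
We write $v=v_\ve$, we denote by $e_\ve$ the energy density of $v$ in $F_\ve$, and we set $F(A)=\int_Ae_\ve$. Truncation shows that every minimizer of $F_\ve$ has modulus at most $1$, and every minimizer solves
\begin{equation}\label{EL}
-\Div(U^2\n v)=\ve^{-2}U^4(1-|v|^2)v .
\end{equation}
Both $U$ and $Uv$ solve $-\Delta u=\ve^{-2}(a_\delta^2-|u|^2)u$, so $U,v\in C^1(\overline\Omega)$. To deal with discs that cross $\p\Omega$, we extend $U$ by $1$, and $v$ by a fixed smooth $\Sph$-valued extension of $g$, to a fixed neighborhood $\Omega'$ of $\overline\Omega$. Then $F(\Omega')\le F_\ve(v)+C$.

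\subsection{Properties of $U_\ve$}

\begin{lem}\label{L:U}
We have $|U-a_\delta|\le 2b^{-2}\ve^2\dist(\cdot,\p\omega_\delta)^{-2}$.
\end{lem}

The proof is in Appendix \ref{A:U}. In particular $U\to1$ a.e.\ in $\Omega$, and $U(a_i+\delta\,\cdot)\to\hat a$ a.e.\ in $\R^2$. At distance at least $c\delta$ from $\p\omega_\delta$ we have $U=a_\delta+O(\xi^2)$, so replacing $U$ by $a_\delta$ there changes an energy of size $O(L)$ by $o(1)$.

\subsection{Identifying bad discs}

\begin{lem}\label{L:eta}
For every $x\in\Omega$,
\[
1-|v(x)|\le C\sqrt{F(B(x,\ve^{1/4}))/L}+C\ve^{1/4}.
\]
\end{lem}

This is a version of \cite[Lemma 1]{DM}, proved in Appendix \ref{A:eta}. The choice of a good circle in the proof goes back to Struwe \cite{Str}, and the final step is a special case of the convexity lemma of \cite{DMM}.

\subsection{Lower bounds}

The first bound is a weighted relative of the estimates on perforated domains in \cite{BBH,HS}. The use of the degree on the level sets of a Lipschitz function is familiar from \cite{BCL}.

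\begin{lem}\label{L:level}
Let $D$ be the distance to a finite set $P$, and let $\ve^{1/4}\le t_1<t_2$ with $\{D<t_2\}\subset\Omega'$. Assume that $|v|\ge1/2$ in $A=\{t_1<D<t_2\}$. Let $n$ be the total degree of $v$ on the boundary of $\{D<t\}$, which is the same for all $t\in(t_1,t_2)$. Then, for all $\lambda\ge0$,
\begin{equation}\label{level}
F(A)\ge2\pi\lambda|n|\ln\frac{t_2}{t_1}-\frac{\lambda^2}2\int_A\frac1{U^2D^2}-C\lambda^4\ve .
\end{equation}
If $P$ is a single point and $U^2\ge m>0$ in $A$, then
\begin{equation}\label{annulus}
F(A)\ge\pi mn^2\ln\frac{t_2}{t_1}-Cn^4\ve .
\end{equation}
\end{lem}

\begin{proof}
Write $v=\rho w$ in $A$, with $\rho=|v|$. Since $\rho^{-2}\le1+4(1-\rho^2)$,
\[
\frac{U^2}2|\n v|^2\ge\frac{U^2\rho^2}2|\n w|^2
\ge\frac{\lambda|\n w|}D-\frac{\lambda^2}{2U^2\rho^2D^2}
\ge\frac{\lambda|\n w|}D-\frac{\lambda^2}{2U^2D^2}-\frac{2\lambda^2(1-\rho^2)}{U^2D^2}.
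\]
The last fraction is at most $\frac{U^4}{4\ve^2}(1-\rho^2)^2+C\lambda^4\ve^2D^{-4}$, and $D^4\ge\ve$. Hence
\[
e_\ve\ge\frac{\lambda|\n w|}D-\frac{\lambda^2}{2U^2D^2}-C\lambda^4\ve\quad\text{in }A.
\]
For a.e.\ $t$, the set $\{D=t\}$ consists of finitely many closed curves made of circular arcs, and $\int_{\{D=t\}}|\n w|\ge2\pi|n|$. As $|\n D|=1$ a.e., the coarea formula gives \eqref{level}. For \eqref{annulus}, take $\lambda=m|n|$.
\end{proof}

The second bound rests on the following theorem of Bethuel, Brezis and H\'elein \cite[Chapter IX]{BBH}: for every $n\in\Z$ there is $\gamma_n\in\R$ such that, as $\ve\to0$,
\begin{equation}\label{BBH}
\min_{u=\e^{\imath n\theta}\text{ on }\p B(0,1)}\ \frac12\int_{B(0,1)}\Big\{|\n u|^2+\frac1{2\ve^2}(1-|u|^2)^2\Big\}=\pi|n||\ln\ve|+\gamma_n+o(1).
\end{equation}
(The case $n=0$ is trivial, and $n<0$ follows by conjugation.) Let $F^b_\ve$ be the functional $F_\ve$ with $U$ replaced by $b$. By scaling, if $t/\ve\to\infty$, then the minimum of $F^b_\ve$ on a disc of radius $t$ with boundary value $\e^{\imath n\theta}$ is
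\begin{equation}\label{core}
\pi b^2|n|\ln\frac t\ve+\kappa_n+o(1),\qquad\kappa_n:=b^2(\gamma_n+\pi|n|\ln b).
\end{equation}
Other boundary values are handled by the usual interpolation in a ring, as in \cite{BBH,DM}.

\begin{lem}\label{L:disc}
Fix $n\in\Z$. Let $B\Subset\Omega'$ be a disc of radius $t$, with $t/\ve\to\infty$. Suppose that $v=\rho(\theta)\e^{\imath(n\theta+\psi(\theta))}$ on $\p B$, with $\rho>0$ and $\psi$ periodic, and put
\[
\sigma=\int_0^{2\pi}\Big\{\rho'^2+\psi'^2+\frac{t^2}{\ve^2}(1-\rho)^2\Big\}{\rm d}\theta .
\]
Then $F(B)\ge\pi b^2|n|\ln(t/\ve)+\kappa_n-\pi b^2(n^2-|n|)\ln2-C\sigma-o(1)$, with $C$ an absolute constant.
\end{lem}

\begin{proof}
We may assume that $B=B(0,t)$ and, after rotating the target, that $\psi$ has mean zero. Extend $v|_B$ to the ring $t<|x|<2t$ by
\[
(1-\chi(1-\rho))\,\e^{\imath(n\theta+\chi\psi)},\qquad\chi=2-|x|/t .
\]
This map has modulus at most $1$, and the cross term $\n\theta\cdot\n(\chi\psi)$ has mean zero on each circle. Using $\int\psi^2\le\int\psi'^2$, we find that its energy $F^b_\ve$ in the ring is at most $\pi b^2n^2\ln2+C\sigma$. Now apply \eqref{core} in $B(0,2t)$, and use $U\ge b$ in $B$.
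\end{proof}

\subsection{Two facts about the homogeneous equation}

The first lemma is a local form of the estimates of \cite{BBH1}. The second is due to Bauman, Carlson and Phillips \cite{BCP}. They are proved in Appendices \ref{A:reg} and \ref{A:zero}.

\begin{lem}\label{L:reg}
Let $\eta\to0$, and let $u=u_\eta=\rho\e^{\imath\varphi}$ be smooth solutions of $-\Delta u=\eta^{-2}(1-|u|^2)u$ in a fixed disc $B$. Assume that $\rho\to1$ uniformly and that $\int_B|\n\varphi|^2\le C$. Then $u$ and $(1-\rho)/\eta^2$ are bounded in $C^k_\loc(B)$ for every $k$, and every limit of $u$ has a harmonic phase.
\end{lem}

\begin{lem}\label{L:zero}
Let $B$ be a disc, and let $u\in C^1(\overline B,\C)$ minimize $\int_B\{|\n u|^2+\frac1{2\ve^2}(b^2-|u|^2)^2\}$ for its own boundary values. If $u\times\p_\theta u>0$ on $\p B$ and $u$ has degree $1$ on $\p B$, then $u$ has exactly one zero in $B$.
\end{lem}

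\section{Renormalized energies and the upper bound}\label{S:ren}

\subsection{The two renormalized energies}

We say that an $\Sph$-valued map $w$ is \emph{regular of degree $n$} at a point $p$ if, near $p$, $w=\e^{\imath(n\theta+\psi)}$ with $\psi$ smooth across $p$. For $p=\infty$, smoothness refers to the variable $1/y$. We say that $w$ is \emph{rigid} at $p$ if $\psi$ is constant near $p$. On a ring $A$ of radii $t_1<t_2$, every single-valued $\psi$ satisfies
\begin{equation}\label{pyth}
\frac12\int_A|\n\e^{\imath(n\theta+\psi)}|^2=\pi n^2\ln\frac{t_2}{t_1}+\frac12\int_A|\n\psi|^2 .
\end{equation}

\emph{Macroscopic energy.} Let $\bm d$ be a vector of $M$ nonnegative integers with sum $d$, and let $I=\{i\,|\,d_i>0\}$. For small $s$ put
\[
\Omega_s=\Omega\setminus\bigcup_{i\in I}\overline{B(a_i,s)},\qquad
\E_s(w)=\frac12\int_{\Omega_s}|\n w|^2-\pi\sum_id_i^2|\ln s| .
\]
A map $w\in H^1_\loc(\overline\Omega\setminus\{a_i\}_{i\in I},\Sph)$ is \emph{admissible} if $w=g$ on $\p\Omega$ and $w$ is regular of degree $d_i$ at each $a_i$, $i\in I$. An example is $\e^{\imath\phi}\prod_i\big(\frac{x-a_i}{|x-a_i|}\big)^{d_i}$, for a suitable $\phi\in C^\infty(\overline\Omega)$.

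\emph{Local energy.} Let $\bm\alpha$ be a set of $n\ge1$ distinct points of $\omega$. Put
\[
G_s(\bm\alpha)=B(0,1/s)\setminus\bigcup_{\alpha\in\bm\alpha}\overline{B(\alpha,s)},\qquad
\hat\E_s(w)=\frac12\int_{G_s(\bm\alpha)}\hat a^2|\n w|^2-\pi(n^2+nb^2)|\ln s| .
\]
A map $w\in H^1_\loc(\R^2\setminus\bm\alpha,\Sph)$ is \emph{admissible} if it is regular of degree $1$ at each point of $\bm\alpha$ and of degree $n$ at infinity. An example is $\prod_\alpha\frac{y-\alpha}{|y-\alpha|}$.

By \eqref{pyth}, for admissible maps $\E_s(w)$ and $\hat\E_s(w)$ have finite limits $\E(w)$ and $\hat\E(w)$ as $s\to0$. We define, with infima over admissible maps,
\[
W_g(\bm d)=\inf\E(w),\qquad W^\loc(\bm\alpha)=\inf\hat\E(w),\qquad W_n=\inf_{\#\bm\alpha=n}W^\loc(\bm\alpha).
\]
For the moment these quantities are allowed to be $-\infty$.

\emph{The infima do not change if we use only maps that are rigid at every singular point.} Indeed, multiply $\psi-\psi(p)$ by a cut-off function equal to $0$ in $B(p,t/2)$ and to $1$ outside $B(p,t)$, working in the variable $1/y$ if $p=\infty$. The gradient stays bounded, so by \eqref{pyth} the energy changes by $O(t^2)$.

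For a rigid map, $\E_s$ and $\hat\E_s$ are constant for small $s$. Conversely, a map on $\Omega_s$ which is a constant multiple of $\e^{\imath d_i\theta}$ on each $\p B(a_i,s)$ extends to a rigid map with $\E=\E_s$. Therefore $W_g(\bm d)$ is the limit, as $s\to0$, of the minimum of $\E_s$ under these boundary conditions and $w=g$ on $\p\Omega$. This is the definition of $W_g((a_i,d_i)_{i\in I})$ in \cite[Chapter I]{BBH}, which is the one used in \cite{DM}.

\subsection{Upper bound}

Given $\bm d$, sets $\bm\alpha^i\subset\omega$ of $d_i$ points ($i\in I$) and a small fixed $s$, we divide $\Omega$ into four kinds of regions:
\begin{itemize}
\item the outer region $\Omega_s$,
\item the necks $T_{i,s}=\{\delta/s<|x-a_i|<s\}$, $i\in I$,
\item the inner regions $a_i+\delta G_s(\bm\alpha^i)$, $i\in I$,
\item the $d$ cores $B(a_i+\delta\alpha,s\delta)$, $\alpha\in\bm\alpha^i$.
\end{itemize}
The logarithmic terms attached to these regions add up to a quantity independent of $s$:
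\begin{multline}\label{logs}
\pi\sum_id_i^2|\ln s|+\pi\sum_id_i^2\ln\frac{s^2}\delta+\pi\sum_i(d_i^2+d_ib^2)|\ln s|+\pi db^2\ln\frac{s\delta}\ve\\
=\pi db^2\ln\frac\delta\ve+\pi\sum_id_i^2|\ln\delta|=:\Lambda_\ve(\bm d).
\end{multline}

\begin{prop}\label{P:up}
For every vector $\bm d$ of nonnegative integers with sum $d$,
\[
\limsup\big(F_\ve(v)-\Lambda_\ve(\bm d)\big)\le W_g(\bm d)+\sum_{i\in I}W_{d_i}+d\kappa_1 .
\]
\end{prop}

\begin{proof}
Choose sets $\bm\alpha^i$, and rigid admissible maps $w$ for $\bm d$ and $w_i$ for $\bm\alpha^i$. Fix $s$ small. After multiplying $w_i$ by a unit constant, we have $w(x)=w_i((x-a_i)/\delta)$ in $T_{i,s}$. Define a competitor to be $w$ in the outer region and the necks, and $w_i((x-a_i)/\delta)$ in the inner regions. In each core, use a suitably rotated minimizer from \eqref{core} with $n=1$.

Since $U\le1$, the outer region and the necks contribute at most $\E(w)$ beyond their logarithmic terms. By Lemma \ref{L:U} and dominated convergence, the corresponding contribution of an inner region is $\hat\E(w_i)+o(1)$, and that of a core is $\kappa_1+o(1)$. Add these, use \eqref{logs}, and take the infimum over $w$, $w_i$ and $\bm\alpha^i$.
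\end{proof}

\section{Locating the vortices}

In this section we compare Proposition \ref{P:up} with lower bounds twice: first up to $o(L)$, then up to $O(1)$.

\subsection{There are $d$ bad discs, each of degree one}

\begin{prop}\label{P:bad}
Along a subsequence, there are $\beta\in(0,1/8)$, a radius $r\in(\ve^{2\beta},\ve^\beta)$ and points $x_1,\dots,x_d\in\bigcup_iB(a_i,2\delta)$ such that the discs $B(x_k,r)$ are disjoint and cover $Z=\{|v|<1/2\}$, the map $v$ has degree $1$ on each $\p B(x_k,r)$, and
\begin{equation}\label{small}
F(B(x_k,r))\ge\pi b^2\ln\frac r\ve-C .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1:} Covering $Z$.

By Proposition \ref{P:up} and \eqref{H},
\begin{equation}\label{rough}
F(\Omega')\le\pi db^2L+o(L),
\end{equation}
while Lemma \ref{L:eta} gives
\begin{equation}\label{cost}
F(B(x,\ve^{1/4}))\ge cL\quad\text{for all }x\in Z .
\end{equation}
Hence a maximal $2\ve^{1/4}$-separated subset of $Z$ has a bounded number of points. Along a subsequence this number is constant and, for each pair $x,x'$ of these points, the exponent $\ln|x-x'|/\ln\ve$ has a limit in $[0,1/4]$. Fix $\beta\in(0,1/8)$ with $2\beta$ smaller than every positive limit. Keep a maximal subfamily $x_1,\dots,x_N$ whose mutual exponents all tend to $0$. Each discarded point is within $o(\ve^{2\beta})$ of some $x_k$, so
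\[
Z\subset\bigcup_kB(x_k,\ve^{2\beta}).
\]
Let $2\ell$ be the smallest of the numbers $\delta$ and $|x_k-x_l|$, $k\ne l$. The discs $B(x_k,\ell)$ are disjoint, and $|\ln\ell|=o(L)$. In particular $\ell>\ve^\beta$.

\smallskip
{\bf Step 2:} Computing the degrees.

Averaging with respect to ${\rm d}r/r$ and using \eqref{rough}, we find $r\in(\ve^{2\beta},\ve^\beta)$ with $r\int_{\p B(x_k,r)}e_\ve\le C$ for all $k$. Since $|v|\ge1/2$ on these circles, the degrees $n_k$ of $v$ on them are bounded, and so are the quantities $\sigma$ of Lemma \ref{L:disc}. We may assume that the $n_k$ are constant. Their sum is $d$, and
\begin{equation}\label{smalln}
F(B(x_k,r))\ge\pi b^2|n_k|\ln\frac r\ve-C .
\end{equation}
Let $m_k\ge b^2$ be the infimum of $U^2$ on $B(x_k,\ell)$. Add to \eqref{smalln} the bound \eqref{annulus} for the ring $r<|x-x_k|<\ell$. Since $\ln(\ell/\ve)=L-o(L)$ and $\ln(\ell/r)\ge\beta L-o(L)$, we obtain
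\[
X_k:=\frac{F(B(x_k,\ell))}L-\pi b^2n_k\ \ge\ \pi b^2(|n_k|-n_k)+\pi\beta\,(m_kn_k^2-b^2|n_k|)-o(1).
\]
Both brackets are nonnegative, and $\sum_kX_k\le o(1)$ by \eqref{rough}. So each $X_k$ and each bracket tends to $0$. This forces $n_k\in\{0,1\}$, and $n_k=0$ is excluded because \eqref{cost} would give $X_k\ge c$. Thus $n_k=1$, $N=d$ and $m_k\to b^2$. If $\dist(x_k,\omega_\delta)\ge\delta$, Lemma \ref{L:U} would give $m_k=1-O(\xi^2)$. Hence $x_k\in\bigcup_iB(a_i,2\delta)$.
\end{proof}

\subsection{Distribution, separation and confinement}

After a further extraction, each $x_k$ lies in $B(a_{i(k)},2\delta)$ for a fixed index $i(k)$, and
\[
(x_k-a_{i(k)})/\delta\to\alpha_k .
\]
From now on $d_i=\#\{k\,|\,i(k)=i\}$, $I=\{i\,|\,d_i>0\}$ and $\bm\alpha^i=(\alpha_k)_{i(k)=i}$.

\begin{prop}\label{P:loc}
We have $\bm d\in\D$, and for $i\in I$ the family $\bm\alpha^i$ consists of $d_i$ distinct points of $\omega$. Moreover, $F(K)$ and $F(a_i+\delta\hat K)$ are bounded for all compact sets $K\subset\overline\Omega\setminus\{a_i\}_{i\in I}$ and $\hat K\subset\R^2\setminus\bm\alpha^i$.
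\end{prop}

\begin{proof}
Fix $s\le1/3$ so small that the discs $\overline{B(a_i,s)}$ are disjoint and contained in $\Omega$. Let $D$ be the distance to $\{x_1,\dots,x_d\}$. On $A_s=\{r<D<s\delta\}$ define
\[
q(x)=\sum_{k:\ |x-x_k|<s\delta}\frac1{|x-x_k|^2}-\frac{b^2}{U^2D^2}.
\]
The sum contains the term $D^{-2}$, so $q\ge0$. The integral of the sum over $A_s$ is at most $2\pi d\ln(s\delta/r)$. Therefore \eqref{level}, with $n=d$ and $\lambda=b^2$, gives
\[
F(A_s)\ge\pi db^2\ln\frac{s\delta}r+\frac{b^2}2\int_{A_s}q-C\ve .
\]
Adding \eqref{small}, we get
\begin{equation}\label{key}
F(\{D<s\delta\})\ge\pi db^2\ln\frac{s\delta}\ve+\frac{b^2}2\int_{A_s}q-C_0,\qquad C_0\text{ independent of }s.
\end{equation}
The necks do not meet $\{D<s\delta\}$. By \eqref{annulus} and Lemma \ref{L:U},
\begin{equation}\label{neck}
F(T_{i,s})\ge\pi d_i^2\ln\frac{s^2}\delta-o(1).
\end{equation}
Let $R_s$ be the part of $\Omega$ outside the necks and outside $\{D<s\delta\}$. By \eqref{key}, \eqref{neck} and Proposition \ref{P:up}, for every vector $\bm d'$ of nonnegative integers with sum $d$,
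\begin{equation}\label{O1}
\Lambda_\ve(\bm d)+\frac{b^2}2\int_{A_s}q+F(R_s)-C(s)\le F_\ve(v)\le\Lambda_\ve(\bm d')+C .
\end{equation}

Since $|\ln\delta|\to\infty$, the vector $\bm d$ minimizes $\sum_id_i^2$. If $d_i\ge d_j+2$, moving one unit from $d_i$ to $d_j$ would lower this sum. Hence $\bm d\in\D$.

Taking $\bm d'=\bm d$ shows that $F(R_s)$ and $\int_{A_s}q$ are bounded for each fixed $s$. The first bound gives the last assertion, because $K$ and $a_i+\delta\hat K$ are contained in $\overline{R_s}$ when $s$ is small.

To use the second bound, let $\alpha$ occur $p\ge1$ times in $\bm\alpha^i$. For a.e.\ $y$ near $\alpha$, the point $a_i+\delta y$ eventually lies in $A_s$, and
\[
\liminf\ \delta^2q(a_i+\delta y)\ge\frac{p-b^2/\hat a(y)^2}{|y-\alpha|^2}\ge0 .
\]
By Fatou's lemma, this quotient is integrable near $\alpha$. Its numerator is at least $p-1$ everywhere, so $p=1$. Outside $\overline\omega$ the numerator is then $1-b^2>0$, so
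\[
\frac{|B(\alpha,t)\setminus\overline\omega|}{t^2}\le\int_{B(\alpha,t)\setminus\overline\omega}\frac{{\rm d}y}{|y-\alpha|^2}\to0\quad\text{as }t\to0 .
\]
By \eqref{R}, $\alpha\in\omega$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

In Case I, the elements of $\D$ are the indicator vectors of the subsets with $d$ elements, and the expansion in Theorem \ref{T1} is \eqref{expansion}. In Case II, all $d_i$ are positive. We can therefore treat the two cases together, in three steps:
\begin{itemize}
\item (Section \ref{S:lim}) we pass to the limit at the scales $1$ and $\delta$,
\item (Section \ref{S:low}) we match the upper bound up to $o(1)$,
\item (Section \ref{S:zeros}) we count the zeros.
\end{itemize}

\subsection{The limiting maps}\label{S:lim}

For $i\in I$ set $\hat v_i(y)=v(a_i+\delta y)$. By Proposition \ref{P:loc}, along a subsequence,
\[
v\rightharpoonup v^*\ \text{ in }H^1_\loc(\overline\Omega\setminus\{a_i\}_{i\in I}),\qquad
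\hat v_i\rightharpoonup v_i^*\ \text{ in }H^1_\loc(\R^2\setminus\bm\alpha^i),
\]
and $v^*=g$ on $\p\Omega$. Since $\ve^{1/4}\ll\delta$, Lemma \ref{L:eta} shows that $|v|$ and $|\hat v_i|$ tend to $1$ locally uniformly in these sets. In particular the limits are $\Sph$-valued.

On a disc where $a_\delta$ equals a constant $a$, both $U/a$ and $Uv/a$ solve the equation of Lemma \ref{L:reg}, with $\eta=\ve/a$ in the variable $x$ and $\eta=\xi/a$ in the variable $y$. Applying that lemma to both maps and dividing, we obtain
\begin{equation}\label{smooth}
\begin{gathered}
v\to v^*\ \text{ in }C^\infty_\loc(\Omega\setminus\{a_1,\dots,a_M\}),\\
\hat v_i\to v_i^*\ \text{ and }\ 1-|\hat v_i|=O(\xi^2)\ \text{ in }C^\infty_\loc\big(\R^2\setminus(\bm\alpha^i\cup\p\omega)\big).
\end{gathered}
\end{equation}
In these sets the limits have locally harmonic phases. Thus, in a punctured neighborhood of each of the points $a_i$, $\alpha_k$ and $\infty$, the relevant limit has the form
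\begin{equation}\label{form}
\e^{\imath(n\theta+\psi)},\qquad\psi\text{ harmonic and single-valued}.
\end{equation}
Here $n=d_i$ for $v^*$ at $a_i$ and for $v_i^*$ at $\infty$, and $n=1$ at $\alpha_k$.

A harmonic function with finite Dirichlet integral extends across a puncture. This applies at once to the points $a_i$ with $i\notin I$. Hence $v^*$ is a smooth harmonic map in $\Omega\setminus\{a_i\}_{i\in I}$.

\subsection{Lower bound and energy expansion}\label{S:low}

Fix a small $s$ and divide $\Omega$ into the four kinds of regions of Section \ref{S:ren}. Let $B_{k,s}=B(a_{i(k)}+\delta\alpha_k,s\delta)$ be the cores, and put
\[
K_s=\liminf\Big(\sum_kF(B_{k,s})-\pi db^2\ln\frac{s\delta}\ve\Big),\qquad
S_s=\E_s(v^*)+\sum_{i\in I}\hat\E_s(v_i^*)+K_s .
\]
By Lemma \ref{L:U}, $U\n v\rightharpoonup\n v^*$ in $L^2(\Omega_s)$ and $U(a_i+\delta\,\cdot)\n\hat v_i\rightharpoonup\hat a\n v_i^*$ in $L^2(G_s(\bm\alpha^i))$. We expand the square in the outer region, use lower semicontinuity in the inner regions, and use \eqref{neck} in the necks. With \eqref{logs}, this gives
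\begin{equation}\label{low}
\liminf\Big(F_\ve(v)-\Lambda_\ve(\bm d)-\frac12\int_{\Omega_s}|U\n v-\n v^*|^2\Big)\ge S_s .
\end{equation}

\emph{The limits are admissible.} For small $\ve$ the cores cover $\{D<s\delta/2\}$, so \eqref{key} bounds $K_s$ from below, uniformly in $s$. By \eqref{low} and Proposition \ref{P:up}, $\E_s(v^*)+\sum_i\hat\E_s(v_i^*)$ stays bounded above as $s\to0$. In view of \eqref{pyth}, every $\psi$ in \eqref{form} has a finite Dirichlet integral near its puncture, and so extends smoothly across it. Thus $v^*$ and the $v_i^*$ are admissible.

\emph{The cores.} Apply Lemma \ref{L:disc} to $B_{k,s}$, with $n=1$ and $t=s\delta$. By \eqref{smooth}, as $\ve\to0$,
\[
\sigma\to\int_0^{2\pi}|\p_\theta\psi(\alpha_k+s\e^{\imath\theta})|^2\,{\rm d}\theta\le Cs^2 .
\]
Hence $K_s\ge d\kappa_1-Cs^2$.

\emph{Comparison with the upper bound.} Any $\bm d'\in\D$ is a permutation of $\bm d$, so $\Lambda_\ve(\bm d')=\Lambda_\ve(\bm d)$. By the above and Proposition \ref{P:up},
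\begin{align*}
W_g(\bm d)+\sum_{i\in I}W^\loc(\bm\alpha^i)+d\kappa_1
&\le\liminf_{s\to0}S_s\le\liminf\big(F_\ve(v)-\Lambda_\ve(\bm d)\big)\\
&\le\limsup\big(F_\ve(v)-\Lambda_\ve(\bm d)\big)\le W_g(\bm d')+\sum_{i\in I}W_{d_i}+d\kappa_1 .
\end{align*}
By \eqref{O1}, $F_\ve(v)-\Lambda_\ve(\bm d)$ is bounded, so all the infima here are finite. For $\bm d'=\bm d$, equality must hold throughout, because $W^\loc(\bm\alpha^i)\ge W_{d_i}$. So each $\bm\alpha^i$ minimizes $W^\loc$, and \eqref{expansion} holds with
\begin{equation}\label{Wtilde}
\tilde W=\sum_{i\in I}W_{d_i}+db^2(\gamma_1+\pi\ln b).
\end{equation}
This number is the same for all $\bm d\in\D$. In Case I it equals $d(W_1+\kappa_1)$, which does not involve $M$. Letting $\bm d'$ vary shows that $\bm d$ minimizes $W_g$ over $\D$.

\emph{Strong convergence.} By the equality just obtained and \eqref{low},
\[
\limsup_{\ve\to0}\int_{\Omega_s}|U\n v-\n v^*|^2\to0\quad\text{as }s\to0 .
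\]
The left-hand side can only increase as $s$ decreases, so it vanishes for every small $s$. Since $1/U$ is bounded and tends to $1$ a.e., $v\to v^*$ strongly in $H^1(\Omega_s)$.

\subsection{Uniqueness of zeros}\label{S:zeros}

Near $\alpha_k$ the function $\psi$ in \eqref{form} is smooth. We may therefore fix $s$ so small that the discs $\overline{B(\alpha_k,s)}$ lie in $\omega$, the cores are disjoint, and $|\p_\theta\psi|<1$ on $\p B(\alpha_k,s)$. By \eqref{smooth}, the map $u=Uv$ has degree $1$ and satisfies $u\times\p_\theta u>0$ on $\p B_{k,s}$. It minimizes $E_\ve$, and $a_\delta=b$ in $B_{k,s}$. By Lemma \ref{L:zero}, $v$ has exactly one zero $z_k$ in $B_{k,s}\subset\omega_\delta^{i(k)}$, and this zero has degree $1$.

There are no other zeros, since $Z\subset\bigcup_kB(x_k,r)$ and $B(x_k,r)\subset B_{k,s}$. Finally $|z_k-x_k|<r\ll\delta$, so $(z_k-a_{i(k)})/\delta\to\alpha_k$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved.\qed

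\begin{remark}\label{rem:sign}
If $\omega=B(0,R)$, the admissible map $y/|y|$ gives $W_1\le\pi(1-b^2)|\ln R|$. Choose $b$ with $\gamma_1+\pi\ln b<0$, and then $R$ close to $1$. By \eqref{Wtilde}, $\tilde W<0$ in Case I.
\end{remark}

\appendix

\section{Proof of Lemma \ref{L:U}}\label{A:U}

Let $x\in\Omega$ and $t=\dist(x,\p\omega_\delta)>0$. In $O=B(x,t)\cap\Omega$ the coefficient $a_\delta$ is constant, and $z=|U-a_\delta|$ is either $1-U$ or $U-b$. In both cases
\[
\ve^2\Delta z=U(U+a_\delta)z\ge2b^2z .
\]
Moreover $z\le1$, and $z=0$ on $\p\Omega$. The function $h(y)=t^{-2}(|y-x|^2+2\ve^2/b^2)$ satisfies $\ve^2\Delta h\le2b^2h$ in $O$ and $h\ge z$ on $\p O$. By the maximum principle, $z(x)\le h(x)$.\qed

\section{Proof of Lemma \ref{L:eta}}\label{A:eta}

Let $\eta=\sqrt{F(B(x,\ve^{1/4}))/L}$. Averaging with respect to ${\rm d}t/t$ gives $t\in(\ve,\ve^{1/4})$ with $t\int_{\p B(x,t)}e_\ve\le C\eta^2$. On this circle the oscillation of $v$ is at most $C\eta$ and, since $t>\ve$, we have $1-|v|\le C\eta$ at some point. So there is $\nu\in\Sph$ with $|v-\nu|\le C\eta$ on the circle.

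Put $O=B(x,t)\cap\Omega$. If $B(x,t)$ meets $\p\Omega$, then so does the circle. Since $g$ is Lipschitz, it follows in all cases that
\[
\nu\cdot v\ge\mu:=1-C(\eta+t)\quad\text{on }\p O .
\]
We may assume $\mu>0$. Inside $O$, replace the component $\nu\cdot v$ of $v$ by $f=|\nu\cdot v|$. The new map lies in $H^1_g$ and has the same energy, so it also solves \eqref{EL}. Hence $-\Div(U^2\n f)\ge0$ in $O$, and the minimum principle gives $|v(x)|\ge f(x)\ge\mu$.\qed

\section{Proof of Lemma \ref{L:reg}}\label{A:reg}

With $z=(1-\rho)/\eta^2$, the equation gives
\[
\Div(\rho^2\n\varphi)=0,\qquad-\eta^2\Delta z+\rho(1+\rho)z=\rho|\n\varphi|^2,\qquad-\Delta u=(1+\rho)zu .
\]
Let $X^k$ be the class of families that are bounded in $W^{k,p}_\loc(B)$ for every $p<\infty$. It is closed under products. We show by induction on $k\ge0$ that $u,\rho,\n\varphi\in X^k$ and, if $k\ge1$, $z\in X^{k-1}$. Below, $\zeta\in C_c^\infty(B,[0,1])$.

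For $k=0$, subtract from $\varphi$ its mean, so that $\varphi$ is bounded in every $L^p(B)$. We have
\[
\Delta(\zeta\varphi)=\Div\big[(1-\rho^2)\n(\zeta\varphi)+\rho^2\varphi\n\zeta\big]+\rho^2\n\varphi\cdot\n\zeta .
\]
Since $L^2\subset W^{-1,p}$ in two dimensions, the Calder\'on-Zygmund estimate gives
\[
\|\n(\zeta\varphi)\|_p\le C_p\|1-\rho^2\|_\infty\|\n(\zeta\varphi)\|_p+C .
\]
For small $\eta$ the first term on the right is absorbed. Thus $\n\varphi\in X^0$.

Assume the claim for $k$, and let $Y$ be a derivative of $z$ of order $k$. Then
\[
-\eta^2\Delta Y+\rho(1+\rho)Y=h,\qquad\text{with }h\in X^0 .
\]
Also $\eta^2Y\in X^0$, since it is a derivative of order $k$ of $1-\rho$. Multiply the equation by $\zeta^{2p}Y^{p-1}$, with $p$ even, and use $pY^{p-1}\Delta Y\le\Delta(Y^p)$ and $\rho(1+\rho)\ge1$:
\[
\int(\zeta^2Y)^p\le\int\zeta^{2p}|h||Y|^{p-1}+\frac{\eta^2}p\int Y^p\Delta(\zeta^{2p})\le C\int|\zeta^2Y|^{p-1}\big(|h|+\eta^2|Y|\big).
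\]
By H\"older's inequality, $z\in X^k$. The equation for $u$ then gives $u\in X^{k+2}$. Hence $\rho=|u|$ and $\n\varphi=\rho^{-2}u\times\n u$ belong to $X^{k+1}$, which completes the induction.

The $C^k$ bounds follow from the Sobolev embedding, and $\Div(\rho^2\n\varphi)=0$ passes to the limit.\qed

\section{Proof of Lemma \ref{L:zero}}\label{A:zero}

Minimizers solve $-\Delta u=\ve^{-2}(b^2-|u|^2)u$ and are therefore real-analytic in $B$. Fix $\nu\in\Sph$ and let $f=\nu\cdot u$.

\smallskip
{\bf Step 1:} The subsets $\{f>0\}$ and $\{f<0\}$ of $\overline B$ are connected.

The phase of $u$ increases strictly along $\p B$, by $2\pi$ in total, so each of the two sets meets $\p B$ in a single arc. Suppose that a component $V$ of one of them misses $\p B$. Then $u-2f\bm1_V\nu$ has the same trace and the same energy as $u$, so it is analytic in $B$. Thus $f\bm1_V$ is analytic and not identically zero. But it vanishes near any point of $\p B$ where $f\ne0$, which is impossible.

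\smallskip
{\bf Step 2:} $f$ and $\n f$ have no common zero in $B$.

Let $x$ be one. Since $|\Delta f|\le C(\ve)|f|$, the lowest nonzero term in the Taylor series of $f$ at $x$ is a harmonic polynomial, of degree at least $2$. So there are four short segments issuing from $x$ on which $f$ has the signs $+,-,+,-$ in cyclic order. Joining the two positive segments within $\{f>0\}$ gives a Jordan curve in $\{f>0\}\cup\{x\}$ which separates the two negative segments. This contradicts Step 1.

\smallskip
{\bf Step 3:} Counting the zeros.

Consider the vector field $j=u\times\n u$. If $u(x)\ne0$, Step 2 with $\nu=\imath u(x)/|u(x)|$ shows that $j(x)\ne0$. If $u(x)=0$, Step 2 for all $\nu$ shows that $\n u(x)$ is invertible, and then
\[
j(y)=\det\n u(x)\,(y-x)^\perp+O(|y-x|^2).
\]
So $j$ vanishes exactly at the zeros of $u$, and it has index $+1$ at each of them, whatever the sign of the determinant. On $\p B$ the tangential component of $j$ is positive, so the indices add up to $1$.\qed

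\end{document}
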